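\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\wt}{\widetilde}

\begin{document}

\title[Uniqueness of non-compact mean curvature flow]{A maximum principle proof of uniqueness for non-compact mean curvature flow with unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniqueness theorem of Lee and Ma for non-compact mean curvature flows with possibly unbounded curvature. The proof applies the maximum principle once, to distance functions between the two flows. It needs no evolution equation or derivative estimate for the second fundamental form. It also shows that the hypotheses on volume growth, uniform continuity, equivalence of metrics and derivatives of the ambient curvature can all be removed.
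\end{abstract}


\maketitle

\section{Introduction}

A family of immersions $F(t,\cdot):\Sigma^n\to (M,h)$ is a mean curvature flow (MCF) if $\partial_tF$ equals the mean curvature vector $H$. For compact $\Sigma$, the flow is determined by its initial immersion $F_0$. For non-compact $\Sigma$, one has to rule out that a difference between two solutions enters from infinity.

Non-compact solutions were constructed by Ecker and Huisken \cite{EH}. Uniqueness is known for several classes of entire graphs, see \cite{CP}, \cite{KL}, \cite{DS}. It can fail for a general ambient metric, even for curves \cite{Peachey}. When $M$ has bounded geometry, Chen and Yin \cite{CY} prove uniqueness in any codimension among complete flows with bounded second fundamental form. The main theorem of Lee and Ma \cite{LM} allows the curvature to be unbounded. To state it, let $\bar\nabla$ and $\bar R$ be the connection and curvature of $h$, fix $p_0\in M$ and put $r=d_M(p_0,\cdot)$.

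\begin{thm}[{\cite[Theorem 1.1]{LM}}]\label{thm LM}
Let $L,\epsilon>0$. Suppose that $(M,h)$ is complete and non-compact, that its injectivity radius has a positive lower bound, that $\bar R$ and $\bar\nabla\bar R$ are bounded, and that $|\bar\nabla^2\bar R|^2\le Lr^{2-\epsilon}$ for large $r$. Suppose that $F_0:\Sigma\to M$ is a smooth proper immersion with $\operatorname{Vol}\{r\circ F_0<R\}\le Le^{LR^2}$ for large $R$. Then two smooth MCFs $F,\wt F$ starting at $F_0$ coincide, provided that
\begin{enumerate}
\item both are continuous in $t$, uniformly on $\Sigma$,
\item their induced metrics are uniformly equivalent to $F_0^*h$, and
\item their second fundamental forms obey $|A|^2+|\wt A|^2\le Lt^{-1}(r\circ F_0)^{2-\epsilon}$.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of theorem \ref{thm LM}. Most of the hypotheses are not used in it, so we obtain the following stronger statement. Write
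\[
\Omega_R=\{x\in\Sigma: r(F_0(x))\le R\}.
\]

\begin{thm}\label{thm main}
Let $(M,h)$ be complete, with bounded curvature and a positive lower bound on the injectivity radius. Let $F_0:\Sigma\to M$ be a proper immersion. Let $F,\wt F:[0,T]\times\Sigma\to M$ be continuous maps which equal $F_0$ at $t=0$ and are smooth MCFs for $t>0$. Assume that $|A|+|\wt A|$ is bounded on $(0,T]\times\Omega_R$ for each $R$, and that
\begin{equation}\label{growth}
\sup_{(0,T]\times\Omega_R}\sqrt t\,\big(|A|+|\wt A|\big)=o(R)\quad\text{as }R\to\infty.
\end{equation}
Then $F=\wt F$.
\end{thm}

Theorem \ref{thm main} also contains the second uniqueness theorem of Lee and Ma \cite[Theorem 1.2]{LM}, in which $|A|+|\wt A|\le Lt^{-\alpha}$ with $\alpha<1/2$ and the initial value is attained locally in $C^3$.

The difficulty in all such theorems is that MCF has no diffusion in the tangential directions. Chen and Yin deal with this by the DeTurck trick. Lee and Ma adapt the energy method of Kotschwar \cite{K}. Their energy measures the differences of the positions, the differentials, the Christoffel symbols and the second fundamental forms of the two flows. To control it they need the evolution equations of these quantities, a bound on $\nabla A$, and estimates for derivatives of the parallel transport between the flows. Since $1/t$ is not integrable, they also prove that the flows agree to infinite order at $t=0$.

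We use only distances. Let $d=d_M(F(t,x),\wt F(t,x))$, and let $\sigma(t)$ be a length at which both flows are almost flat. Let $u$ be half the squared distance from $F(t,x)$ to the sheet of $\wt F$ through $x$. Define $\tilde u$ by exchanging the flows, and put $w=d^4/\sigma^2$. Where $d<2\sigma$, we show that
\begin{equation}\label{system}
(\partial_t-\Delta)u\le \frac{C}{\sigma^2}u,\quad
(\partial_t-\wt\Delta)\tilde u\le \frac{C}{\sigma^2}\tilde u,\quad
\partial_tw\le \frac{C}{\sigma^2}(u+\tilde u+w).
\end{equation}
The fourth power in $w$ is what closes the system. Both flows move normally, so $\partial_td^2$ involves only the normal components of the vector joining them. These are bounded by $\sqrt{2u}$ and $\sqrt{2\tilde u}$, up to an error $d^2/\sigma=\sqrt w$. Where $d\ge\sigma$, the bound on the speed already gives $\partial_tw\le Cw/\sigma^2$. Thus we never have to show that one flow stays a graph over the other. A weighted maximum principle then finishes the proof.

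Several ingredients have precedents. The distance to a smooth flow of higher codimension is used as a barrier by Ambrosio and Soner \cite{AS}, and by Hershkovits \cite{H} for compact embedded flows with $|A|\le c/\sqrt t$ and $c$ small. Related estimates near a minimal submanifold are used in \cite{TW}, \cite{LS}. The first two inequalities in (\ref{system}) are a local version of these computations. The function $d$, and the use of exponential decay in space to absorb a coefficient $r^{2-\epsilon}/t$, come from \cite{LM}. The coupling of parabolic and ordinary differential inequalities is the idea behind \cite{K}. For Ricci flow, a local maximum principle with coefficient $C/t$ is proved by Lee and Tam \cite{LT}, and Lee \cite{Lee} uses it to remove the equivalence of metrics from the Ricci flow theorem in \cite{LM}. What we add is the third inequality in (\ref{system}) and its combination with the other two. None of these papers is needed below. We rely only on the variation formulas and comparison theorems of Riemannian geometry.

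Section 2 collects the facts we need about the distance on $M$. In section 3 we construct $u$ and $\tilde u$, and in section 4 we prove (\ref{system}). Both theorems are proved in section 5.

\section{Preliminaries and notation}

We write $g,\nabla,\Delta,A,H$ for the induced metric, connection, Laplacian, second fundamental form and mean curvature vector of $F$. Those of $\wt F$ carry a tilde. Norms of tensors and matrices are Hilbert--Schmidt norms, so $|H|\le\sqrt n|A|$.

The hypotheses of theorem \ref{thm main} are preserved by parabolic rescaling. We therefore assume that the sectional curvatures of $M$ lie in $[-1,1]$ and that its injectivity radius is at least $1$. The letter $C$ denotes positive constants which depend only on $\dim M$.

The function $D(p,q)=\frac12d_M^2(p,q)$ on $M\times M$ is smooth where $d_M(p,q)<1$. Suppose $\ell=d_M(p,q)\le1/2$, and let $X\in T_pM$, $Y\in T_qM$. The first variation formula reads
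\begin{equation}\label{first variation}
dD(X,Y)=-\langle\exp_p^{-1}q,X\rangle-\langle\exp_q^{-1}p,Y\rangle .
\end{equation}
In particular, for fixed $p$ the vector field $V(q)=\exp_q^{-1}p$ is minus the gradient of $D(p,\cdot)$. By Hessian comparison, the eigenvalues of the Hessian of $D(p,\cdot)$ lie between $\ell\cot\ell$ and $\ell\coth\ell$. Hence
\begin{equation}\label{hessian comparison}
|\bar\nabla_YV+Y|\le\ell^2|Y|.
\end{equation}
We also need a lower bound for the Hessian when both points move.

\begin{lem}\label{lem hessian}
Let $P:T_qM\to T_pM$ be parallel transport along the shortest geodesic. Then
\[
\bar\nabla^2D\big((X,Y),(X,Y)\big)\ge\tfrac12|PY-X|^2-2\ell^2|X|^2 .
\]
\end{lem}

\begin{proof}
Parametrize the geodesic by $[0,1]$. Let $J$ be the Jacobi field with $J(0)=X$ and $J(1)=Y$, and put $j=(\int_0^1|J'|^2)^{1/2}$. Then $|PY-X|\le j$ and $|J|\le|X|+j$. By the second variation formula for the energy, the left hand side is at least
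\[
\int_0^1\big(|J'|^2-\ell^2|J|^2\big)\ge(1-2\ell^2)j^2-2\ell^2|X|^2.
\]
Since $2\ell^2\le1/2$, the lemma follows.
\end{proof}

Next we smooth $r$ by a standard convolution, in the manner of \cite{GW}.

\begin{lem}\label{lem rho}
There is $\rho\in C^\infty(M)$ with $|\rho-r|\le1$ and $|\bar\nabla\rho|+|\bar\nabla^2\rho|\le C$.
\end{lem}

\begin{proof}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ which is $1$ on $[0,1/32]$ and $0$ on $[1/8,\infty)$. Put
\[
k(p,q)=\frac{\chi(D(p,q))}{\int_M\chi(D(p,\cdot))},\qquad \rho(p)=\int_Mk(p,q)r(q)\,dq .
\]
The denominator lies between $C^{-1}$ and $C$ by volume comparison. By (\ref{first variation}) and (\ref{hessian comparison}), the first two derivatives of $k$ in $p$ are then bounded by $C$. Since $k(p,\cdot)$ has integral one and vanishes outside $B_M(p,1/2)$, we have $|\rho-r|\le1$, and $\bar\nabla^i\rho(p)=\int_M\bar\nabla_p^ik(p,q)\,(r(q)-r(p))\,dq$ is bounded by $C$ for $i=1,2$.
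\end{proof}

\section{The nearest point: Basic estimates}

Put $\delta=1/100$. In this section and the next, $F$ and $\wt F$ are smooth MCFs on $(0,T]\times\Sigma$ with complete induced metrics. We fix an open set $U\subset\Sigma$ and a smooth non-decreasing function $\sigma:[0,T]\to(0,\delta]$. We assume that for all $(t,x)\in(0,T]\times U$,
\begin{equation}\label{scale}
|A|\le\frac\delta\sigma\ \text{ on }B_{g(t)}(x,16\sigma),\qquad
|\wt A|\le\frac\delta\sigma\ \text{ on }B_{\tilde g(t)}(x,16\sigma).
\end{equation}
Define
\[
d=d_M(F,\wt F),\qquad w=\frac{d^4}{\sigma^2},\qquad
\mathcal U=\{(t,x)\in(0,T]\times U: d<2\sigma\}.
\]
We look for the nearest point in an intrinsic ball, so that other sheets of the immersion play no role.

\begin{lem}\label{lem nearest}
For $(t,x)\in\mathcal U$, the function $f=D(F(t,x),\wt F(t,\cdot))$ has exactly one critical point $y=y(t,x)$ in $B_{\tilde g(t)}(x,8\sigma)$. This point depends smoothly on $(t,x)$. With $d=d(t,x)$, it satisfies
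\[
f(y)\le \tfrac12d^2,\qquad d_{\tilde g(t)}(x,y)\le4d .
\]
\end{lem}

\begin{proof}
All balls in this proof are taken in $\tilde g(t)$. On $B(x,16\sigma)$, the distance $\ell$ from $F(t,x)$ to $\wt F(t,\cdot)$ is at most $18\sigma$. By the chain rule, (\ref{hessian comparison}) and (\ref{scale}), on this ball we have
\begin{equation}\label{convex}
\wt\nabla^2f\ge\big(1-\ell^2-\ell|\wt A|\big)\tilde g\ge\tfrac12\tilde g .
\end{equation}
Let $y$ minimize $f$ over the closure of $B(x,8\sigma)$, and let $s=d_{\tilde g(t)}(x,y)$. We have $f(x)=d^2/2$ and $|\wt\nabla f|(x)\le d$. Integrating (\ref{convex}) along a shortest geodesic from $x$ to $y$ gives
\[
0\ge f(y)-f(x)\ge-sd+s^2/4 .
\]
Thus $s\le4d<8\sigma$, and $y$ is a critical point. Any two points of $B(x,8\sigma)$ are joined by a shortest geodesic inside $B(x,16\sigma)$, along which $f$ is strictly convex. So there is no other critical point.

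By (\ref{convex}) and the implicit function theorem, $y$ extends to a smooth family of critical points for parameters $(t',x')$ near $(t,x)$. These lie in $B_{\tilde g(t')}(x',8\sigma(t'))$, so by uniqueness they equal $y(t',x')$.
\end{proof}

On $\mathcal U$ we define
\[
u(t,x)=D\big(F(t,x),\wt F(t,y(t,x))\big),
\]
and we define $\tilde u$ by exchanging $F$ and $\wt F$. Both functions are smooth, and $0\le u,\tilde u\le d^2/2$.

Let $v=\exp_F^{-1}\wt F$ and $\tilde v=\exp_{\wt F}^{-1}F$, with both flows evaluated at $(t,x)$. Let $v^\perp$ be the component of $v$ normal to $F$, and $\tilde v^\perp$ the component of $\tilde v$ normal to $\wt F$.

\begin{lem}\label{lem normal}
On $\mathcal U$ we have $|\tilde v^\perp|\le\sqrt{2u}+\sqrt w$ and $|v^\perp|\le\sqrt{2\tilde u}+\sqrt w$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first inequality. Let $c(s)$ be the image under $\wt F(t,\cdot)$ of a shortest unit speed $\tilde g(t)$-geodesic from $x$ to $y(t,x)$. Its length is at most $4d$. The field $V=\exp_c^{-1}F(t,x)$ equals $\tilde v$ at the initial point, has norm $\sqrt{2u}$ at the end point, and satisfies $|V|\le5d$.

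Take any unit normal vector of $\wt F$ at $x$, and extend it to a field $\nu$ along $c$ which is parallel in the normal bundle. Then $\langle c',\nu\rangle=0$ and $|\bar\nabla_{c'}\nu|\le|\wt A|$. Using (\ref{hessian comparison}), (\ref{scale}) and $d\sigma\le2\delta^2$, we get
\[
\big|\partial_s\langle V,\nu\rangle\big|\le|V|^2+|\wt A||V|\le25d^2+\frac{5\delta d}{\sigma}\le\frac{d}{4\sigma}.
\]
Integration gives $|\langle\tilde v,\nu\rangle|\le\sqrt{2u}+d^2/\sigma$.
\end{proof}

\section{Main estimates}

We now prove (\ref{system}), starting with the parabolic inequalities.

\begin{prop}\label{prop u}
On $\mathcal U$ we have $(\partial_t-\Delta)u\le C\sigma^{-2}u$ and $(\partial_t-\wt\Delta)\tilde u\le C\sigma^{-2}\tilde u$.
\end{prop}

\begin{proof}
By symmetry we consider only $u$. Fix $(t,x)\in\mathcal U$ and a $g$-orthonormal basis $e_1,\dots,e_n$ at $x$. Put
\[
\ell=\sqrt{2u},\qquad \xi_i=dy(e_i),\qquad X_i=F_*e_i,\qquad Y_i=\wt F_*\xi_i .
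\]
In this proof, quantities with a tilde are evaluated at $(t,y(t,x))$. Since $y$ is a critical point of $f$, the terms containing $\partial_ty$ or second derivatives of $y$ drop out when we differentiate $u$. The chain rule gives
\begin{align*}
\partial_tu&=dD(H,\wt H),\\
\Delta u&=\sum_i\bar\nabla^2D\big((X_i,Y_i),(X_i,Y_i)\big)+dD\Big(H,\sum_i\wt A(\xi_i,\xi_i)\Big).
\end{align*}
Let $z=(\sum_i|PY_i-X_i|^2)^{1/2}$. By (\ref{first variation}) and lemma \ref{lem hessian},
\begin{equation}\label{heat u}
(\partial_t-\Delta)u\le-\tfrac12z^2+2n\ell^2+\ell\,\Big|\wt H-\sum_i\wt A(\xi_i,\xi_i)\Big| .
\end{equation}

Let $S$ be the $n\times n$ matrix whose columns are the $\xi_i$, written in a $\tilde g$-orthonormal basis. Then
\[
\wt H-\sum_i\wt A(\xi_i,\xi_i)=\sum_{a,b}(I-SS^T)_{ab}\wt A_{ab}.
\]
The symmetric matrices $SS^T$ and $S^TS$ have the same eigenvalues. Moreover $(S^TS)_{ij}=\langle PY_i,PY_j\rangle$, while $\langle X_i,X_j\rangle=I_{ij}$. Hence
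\[
|I-SS^T|=|I-S^TS|\le2z+z^2 ,
\]
and the last term of (\ref{heat u}) is at most $\ell|\wt A|(2z+z^2)$. Since $\ell|\wt A|\le2\delta\le1/4$, we conclude that
\[
(\partial_t-\Delta)u\le-\tfrac14z^2+2\ell|\wt A|z+2n\ell^2\le\big(4|\wt A|^2+2n\big)\ell^2\le C\sigma^{-2}u. \qedhere
\]
\end{proof}

Outside $\mathcal U$ the function $w$ need not be differentiable. We therefore read $\partial_tw$ as $\limsup_{s\downarrow0}(w(t,x)-w(t-s,x))/s$.

\begin{prop}\label{prop w}
On $(0,T]\times U$ we have
\[
\partial_tw\le
\begin{cases}
C\sigma^{-2}(u+\tilde u+w)&\text{where }d<2\sigma,\\
C\sigma^{-2}w&\text{where }d\ge\sigma.
\end{cases}
\]
\end{prop}

\begin{proof}
Suppose $d<2\sigma$. The vectors $H$ and $\wt H$ are normal and have norm at most $C/\sigma$. So (\ref{first variation}) and lemma \ref{lem normal} give
\[
\tfrac12\partial_td^2=-\langle v^\perp,H\rangle-\langle\tilde v^\perp,\wt H\rangle\le\frac C\sigma\big(\sqrt u+\sqrt{\tilde u}+\sqrt w\big).
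\]
As $\sigma$ is non-decreasing,
\[
\partial_tw\le\frac{2d^2}{\sigma^2}\partial_td^2\le\frac C{\sigma^2}\sqrt w\,\big(\sqrt u+\sqrt{\tilde u}+\sqrt w\big)\le\frac C{\sigma^2}(u+\tilde u+w).
\]
If $d\ge\sigma$, the triangle inequality in $M$ gives
\[
\partial_tw\le\frac{4d^3}{\sigma^2}\big(|H|+|\wt H|\big)\le\frac{Cd^3}{\sigma^3}\le\frac{Cd^4}{\sigma^4}=\frac{C}{\sigma^2}w. \qedhere
\]
\end{proof}

\section{Proof of theorem \ref{thm LM} and theorem \ref{thm main}}

\begin{proof}[Proof of theorem \ref{thm main}]
Each $\Omega_R$ is compact, since $F_0$ is proper. Integrating (\ref{growth}) in time, we see that both flows move the points of $\Omega_R$ by a distance $o(R)$. Hence $F(t,\cdot)$ and $\wt F(t,\cdot)$ are proper, and their induced metrics are complete.

First we choose the scale. Let $\theta\in(0,1]$ be a constant, to be fixed at the end in terms of $T$ and $\dim M$. For all large $R$, on $(0,T]\times\Omega_{4R}$ we have
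\begin{equation}\label{large R}
\sqrt t\,\big(|A|+|\wt A|\big)\le\frac{\delta\theta R}2,\qquad d_M(F,F_0)\le\frac R4,\qquad d_M(\wt F,F_0)\le\frac R4 .
\end{equation}
Since $|A|+|\wt A|$ is bounded on this set, there is $\tau\in(0,1]$ such that $\sqrt\tau(|A|+|\wt A|)\le\delta\theta R/2$ there. The number $\tau$ depends on $R$ in an uncontrolled way, but no constant below depends on $\tau$. Put
\[
\sigma(t)=\frac{\sqrt{t+\tau}}{\theta R},\qquad U=\{r\circ F_0<3R\}.
\]
Then $|A|+|\wt A|\le\delta/\sigma$ on $(0,T]\times\Omega_{4R}$, and $\sigma\le\delta$ for large $R$. By (\ref{large R}), a curve which starts in $U$ and leaves $\Omega_{4R}$ has length at least $R/2>16\sigma$ in both $g(t)$ and $\tilde g(t)$. Thus (\ref{scale}) holds, and sections 3 and 4 apply.

On $(0,T]\times U$ define
\[
\mathcal Q=\begin{cases}\max\{u,w\}&\text{where }d<2\sigma,\\ w&\text{where }d\ge\sigma,\end{cases}
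\]
and define $\wt{\mathcal Q}$ in the same way with $\tilde u$. The two formulas agree on the overlap, because there $u,\tilde u\le d^2\le w$. So $\mathcal Q$ and $\wt{\mathcal Q}$ are continuous. They are at most $d^2+w$, and $\sigma(0)>0$, so they extend continuously by zero to $t=0$. By (\ref{large R}) we have $d\le R/2$, and also $d\le\int_0^t(|H|+|\wt H|)\le CR\sqrt t\le CR^2\sigma$. Hence
\begin{equation}\label{crude}
\mathcal Q,\ \wt{\mathcal Q}\le CR^6 .
\end{equation}

Next we introduce the weights
\[
\eta=\frac{R-\rho\circ F}{\sigma},\qquad\tilde\eta=\frac{R-\rho\circ\wt F}{\sigma}.
\]
We have $|H|\le C/\sigma$, $\sigma\le1$ and $\sigma'/\sigma=1/(2\theta^2R^2\sigma^2)$. Together with lemma \ref{lem rho}, this gives on $(0,T]\times U$
\begin{equation}\label{weight}
|\eta-\tilde\eta|\le\frac{Cd}\sigma,\qquad
|\nabla\eta|^2+|\Delta\eta|\le\frac C{\sigma^2},\qquad
\partial_t\eta\le\frac1{\sigma^2}\Big(C-\frac{\eta}{2\theta^2R^2}\Big).
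\end{equation}
The corresponding bounds hold for $\tilde\eta$ with respect to $\tilde g$.

Let $m$ be the maximum of $\max\{e^\eta\mathcal Q,e^{\tilde\eta}\wt{\mathcal Q}\}$ over $[0,T]\times\Omega_{2R}$. We claim that
\begin{equation}\label{claim}
m\le CR^6e^{C_1\theta^2R^2},
\end{equation}
where $C_1>0$ depends only on $\dim M$. We may assume that $m>0$ and, by symmetry, that $m=e^\eta\mathcal Q$ at a point $(t_0,x_0)$. Then $t_0>0$. By (\ref{crude}), it suffices to show that $\eta(t_0,x_0)\le C_1\theta^2R^2$. If $r(F_0(x_0))=2R$, then (\ref{large R}) gives $\eta(t_0,x_0)<0$. Otherwise $x_0$ is an interior point of $\Omega_{2R}$, and by the last inequality in (\ref{weight}) it suffices to show that
\begin{equation}\label{goal}
0\le\partial_t\eta+C\sigma^{-2}\quad\text{at }(t_0,x_0).
\end{equation}

\emph{Case 1: $\mathcal Q=w$ at $(t_0,x_0)$.} If $d<\sigma$ at this point, then $u\le w$, and by (\ref{weight})
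\[
\tilde u\le e^{-\tilde\eta}m=e^{\eta-\tilde\eta}w\le Cw .
\]
So proposition \ref{prop w} gives $\partial_tw\le C\sigma^{-2}w$, whether or not $d<\sigma$. Since $w\le\mathcal Q$, the function $e^\eta w$ is maximal at $(t_0,x_0)$. Hence $0\le w\,\partial_t\eta+\partial_tw$, and (\ref{goal}) follows.

\emph{Case 2: $\mathcal Q=u>w$ at $(t_0,x_0)$.} Then $(t_0,x_0)\in\mathcal U$, and $\eta+\log u$ is smooth near this point and has a local maximum there. Thus $\nabla\log u=-\nabla\eta$ and
\[
0\le(\partial_t-\Delta)(\eta+\log u)=\partial_t\eta-\Delta\eta+|\nabla\eta|^2+\frac{(\partial_t-\Delta)u}{u}.
\]
Now (\ref{goal}) follows from (\ref{weight}) and proposition \ref{prop u}. This proves (\ref{claim}).

Finally, fix $(t,x)\in(0,T]\times\Sigma$. For large $R$ we have $x\in\Omega_{2R}$ and $\rho(F(t,x))\le R/2$, so that $\eta(t,x)\ge\theta R^2/(2\sqrt{T+1})$. Since $\sigma\le1$, (\ref{claim}) gives
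\[
d^4(t,x)\le w(t,x)\le e^{-\eta(t,x)}m\le CR^6\exp\Big[\theta R^2\Big(C_1\theta-\frac1{2\sqrt{T+1}}\Big)\Big].
\]
Fix $\theta$ so that $2C_1\theta\sqrt{T+1}<1$, and let $R\to\infty$. We obtain $d(t,x)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm LM}]
Work on any compact interval $[0,T]$ on which both flows are defined. They are smooth up to $t=0$, so $|A|+|\wt A|$ is bounded on each compact set $[0,T]\times\Omega_R$. Using this on $\Omega_1$ and condition (3) outside $\Omega_1$, we see that the supremum in (\ref{growth}) is $O(1+R^{1-\epsilon/2})=o(R)$. Hence theorem \ref{thm main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. \textbf{43} (1996), 693--737.

\bibitem{CY} B.-L. Chen and L. Yin, \emph{Uniqueness and pseudolocality theorems of the mean curvature flow}, Comm. Anal. Geom. \textbf{15} (2007), 435--490.

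\bibitem{CP} J. Chen and C. Pang, \emph{Uniqueness of unbounded solutions of the Lagrangian mean curvature flow equation for graphs}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1031--1034.

\bibitem{DS} P. Daskalopoulos and M. S\'aez, \emph{Uniqueness of entire graphs evolving by mean curvature flow}, arXiv:2110.12026.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

\bibitem{H} O. Hershkovits, \emph{Mean curvature flow of arbitrary co-dimensional Reifenberg sets}, arXiv:1508.03234.

\bibitem{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235.

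\bibitem{K} B. Kotschwar, \emph{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. \textbf{22} (2014), 149--176.

\bibitem{Lee} M.-C. Lee, \emph{Uniqueness of Ricci flow with scaling invariant estimates}, arXiv:2503.20292.

\bibitem{LM} M.-C. Lee and J. M. S. Ma, \emph{Uniqueness theorems for non-compact mean curvature flow with possibly unbounded curvatures}, arXiv:1709.00253.

\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles along Ricci flows}, Canad. J. Math. \textbf{74} (2022), 329--348.

\bibitem{LS} J. D. Lotay and F. Schulze, \emph{Consequences of strong stability of minimal submanifolds}, arXiv:1802.03941.

\bibitem{Peachey} L. T. Peachey, \emph{Non-uniqueness of curve shortening flow}, arXiv:2205.03442.

\bibitem{TW} C.-J. Tsai and M.-T. Wang, \emph{A strong stability condition on minimal submanifolds and its implications}, J. Reine Angew. Math. \textbf{764} (2020), 111--156.

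\end{thebibliography}

\end{document}
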